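\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]

\newcommand{\EE}[1]{\mathbb E\left[#1\right]}
\newcommand{\PP}[1]{\mathbb P\left[#1\right]}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}

\title{Testing partial conjunction hypotheses under positive dependence:\\
a short proof by reduction to independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When hypotheses come in groups, one may wish to report the groups that contain a prescribed number of signals, while controlling the false discovery rate (FDR) over groups. Bogomolov (2023) proved that self-consistent procedures achieve this, with no correction for dependence, under three forms of positive dependence. We give one short, self-contained argument for all three. It rests on the observation that a threshold which is stochastically decreasing in a null $p$-value can be replaced, by means of its conditional quantile function, with a threshold independent of that $p$-value. The superuniformity lemmas, the telescoping sum behind them, and the FDR theorems for the within-group procedures are then not needed. The argument shows that the two monotonicity assumptions of the theorem are interchangeable. It also yields Bogomolov's theorems on meta-analysis and replicability, including the cases of Fisher's and Stouffer's methods, without Efron's monotonicity theorem.
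\end{abstract}

\section{Introduction}\label{sec-intro}

A scientific finding often concerns a group of hypotheses rather than a single one. A brain location may be examined under several tasks, or a genetic variant in several studies, and the finding of interest is that an effect is present in at least $u$ of them. Benjamini and Heller \cite{BHe08} formalized this through the \emph{partial conjunction} null hypothesis, which asserts that fewer than $u$ null hypotheses in the group are false. With many groups, one combines the elementary $p$-values of each group into a partial conjunction $p$-value. The results are then passed to a procedure aimed at the false discovery rate (FDR), such as that of Benjamini and Hochberg (BH, \cite{BH95}).

The usual guarantee for BH under dependence requires the following property.

\begin{definition}[PRDS, \cite{BY01}]\label{def-prds}
A random vector $\bm X$ is PRDS on an index set $I_0$ if $x\mapsto\PP{\bm X\in D\mid X_i=x}$ is non-decreasing whenever $i\in I_0$ and $D$ is a non-decreasing set.
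\end{definition}

Combining $p$-values need not preserve this property, so a separate argument is required at the group level. Benjamini and Heller \cite{BHe08} gave one for Fisher's and Stouffer's combinations. Barber and Ramdas \cite{BR17} and Ramdas et al.\ \cite{RBWJ19} treated Simes' combination with $u=1$. The main theorem of Bogomolov \cite[Theorem 3.1]{B23}, restated below as Theorem \ref{main}, covers every $u$, weighted self-consistent procedures, and three pairings of a dependency structure with a combining method.

The proof in \cite{B23} has several layers. Two pairs of sufficient conditions, in the style of Blanchard and Roquain \cite{BR08}, reduce the theorem to a dependency control condition. An averaging lemma reduces that condition to global null tests, whose validity is taken from the FDR theorems of \cite{BR08} and \cite{BR09}. Three separate arguments then lead to the superuniformity lemma of \cite{RBWJ19}, which is quoted, and which is where positive dependence does its work. The proofs of that lemma known to us (\cite[Lemma 3.2(ii)]{BR08}, \cite[Lemma 1]{BR17}, \cite[Lemma 1(b)]{RBWJ19}) follow Benjamini and Yekutieli \cite{BY01}. One passes from conditioning on $p_i=x$ to conditioning on $p_i\le x$, splits the expectation over the values of a suitably discretized threshold, and telescopes. The shortest version we know, due to Finner et al.\ \cite{FDR09} and presented for BH by Wang \cite{W22}, also uses this telescoping sum.

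The purpose of this paper is to give a simpler proof. Write the random threshold as its conditional quantile function, given the null $p$-value, evaluated at an independent uniform variable $U$. For fixed $U$, PRDS makes this a non-increasing curve. The point where the curve crosses the diagonal is a new threshold, which is independent of the $p$-value and can only increase its contribution to the FDR. For an independent threshold, the required bound is the definition of a valid $p$-value. One counting inequality then gives the three cases of the theorem together. The whole proof is Appendix \ref{app-main}, and it quotes no result on multiple testing or on positive dependence.

Several ingredients come from earlier work. The crossing-point argument is that of \cite[Lemma 3.2(i)]{BR08}, where it serves for independent $p$-values. The quantile representation of a stochastically monotone variable is classical (see, e.g., \cite[Chapter 5]{BP75}). Sharing a group rejection among the elementary $p$-values responsible for it is the idea of \cite[Lemma 2(b)]{RBWJ19}, and setting one $p$-value to zero inside an estimator goes back to \cite{BKY06} and \cite{BR09}; both devices are used in \cite{B23}. Our contribution is the reduction of the positively dependent case to the independent one, of which we know no earlier use in this setting, and the single argument that results.

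Sections \ref{sec-agg} and \ref{sec-mult} describe the tests and state the theorem, along with a strengthening. Section \ref{sec-meta} concerns meta-analysis. The one lemma we need is stated in Section \ref{sec-lemma}, and Section \ref{sec-disc} comments on its scope. Appendix \ref{app-main} proves the main theorem. Appendix \ref{app-rest} proves the other statements and is not needed for it.

\begin{remark}
All sets and functions are measurable, conditional probabilities refer to regular conditional distributions, and vectors are ordered coordinatewise. The elementary $p$-value of a true null is \emph{valid}: $\PP{p_i\le x}\le x$ for all $x\ge0$. In particular it is almost surely positive, so with the convention $0/0=0$ the ratios below are almost surely well defined.
\end{remark}

\section{Aggregate-level tests}\label{sec-agg}

\subsection{Global null tests}\label{sec-global}

Let $\bm p_A=(p_i)_{i\in A}$ consist of $d$ $p$-values, ordered as $p_{(1)}\le\dots\le p_{(d)}$. Consider a multiple testing procedure whose rejection set grows with its level. Its \emph{minimum adjusted $p$-value} $P[A]$ is the infimum of the levels at which it makes a rejection on the input $\bm p_A$, with $\inf\emptyset=\infty$. The procedure is \emph{monotone} if lowering a $p$-value never removes a rejection; in that case $P[A]$ is non-decreasing in $\bm p_A$.

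Let $\hat\pi_0=\hat\pi_0(\bm p_A)>0$ be an estimator of the proportion $\pi_0$ of true nulls in $A$. Call the procedure \emph{$\hat\pi_0$-self-consistent} if, whenever it makes $k$ rejections at level $a$, the rejected $p$-values are at most $ak/(d\hat\pi_0)$. For $k\geq1$ this forces $d\hat\pi_0p_{(k)}/k\le a$, and therefore
\begin{equation}\label{simes}
P[A]\ \ge\ \min_{1\le k\le d}\frac{d\,\hat\pi_0\,p_{(k)}}{k}.
\end{equation}
(If self-consistency holds only almost surely at each level, rational levels give (\ref{simes}) almost surely, which is all we use.) The non-adaptive case is $\hat\pi_0\equiv1$, where the right-hand side is the $p$-value of Simes \cite{S86}. In the adaptive case the estimator is subject to the following requirement from \cite{BR09}, which is met by the estimator of Storey et al.\ \cite{STS04}.

\begin{condition}\label{cond}
The function $\hat\pi_0:[0,1]^d\to(0,\infty)$ is non-decreasing. If the coordinates of $\bm p_A$ are independent and $i\in A$ is a true null, then $\EE{1/\hat\pi_0(\bm p_A^{i\to0})}\le1/\pi_0$, where $\bm p_A^{i\to0}$ is $\bm p_A$ with $p_i$ set to zero.
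\end{condition}

In Section \ref{sec-meta} we also use Fisher's and Stouffer's combinations, which are respectively
\[
P[A]=1-F_{2d}\Big(-2\sum_{i\in A}\log p_i\Big),\qquad
P[A]=\Phi\Big(d^{-1/2}\sum_{i\in A}\Phi^{-1}(p_i)\Big).
\]
Here $F_{2d}$ and $\Phi$ are the $\chi^2_{2d}$ and standard normal distribution functions.

\subsection{Partial conjunction tests}

Among $n$ hypotheses, fewer than $u$ are false exactly when some $n-u+1$ of them are all true. Following \cite{BHe08}, each global null test thus gives a partial conjunction $p$-value
\begin{equation}\label{pc}
P^{u/n}=\max\{P[A]:|A|=n-u+1\},
\end{equation}
where $A$ ranges over subsets of the $n$ hypotheses. If $P[A]$ is the minimum adjusted $p$-value of a procedure, we say as in \cite{B23} that $P^{u/n}$ is \emph{connected} to that procedure. For Bonferroni's procedure, $P[A]=|A|\min_{i\in A}p_i$, so $P^{u/n}$ is $n-u+1$ times the $u$th smallest of the $n$ $p$-values.

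\section{Multiple testing of partial conjunction hypotheses}\label{sec-mult}

\subsection{Preliminaries}

The indices of $\bm p=(p_1,\dots,p_M)$ are partitioned into groups $A_1,\dots,A_G$ of sizes $n_1,\dots,n_G$. Group $g$ has a parameter $u_g\in\{1,\dots,n_g\}$ and a partial conjunction $p$-value $P_g=P_g^{u_g/n_g}$. Let $\cG_0$ be the set of groups $g$ containing fewer than $u_g$ false nulls. Non-negative prior weights $w_g$ and penalty weights $v_g$ are given, with $\sum_gv_gw_g=G$, and we write $|S|_v=\sum_{g\in S}v_g$. A procedure $\cM$ maps $(P_1,\dots,P_G)$ to a set $\cR$ of rejected groups. Its weighted FDR \cite{BH97} is
\begin{equation}\label{fdr}
\mathrm{FDR}_v^{PC}=\sum_{g\in\cG_0}v_g\,\EE{\frac{\ind(g\in\cR)}{|\cR|_v}}.
\end{equation}

\begin{definition}[\cite{BR08}, \cite{B23}]\label{def-proc}
The procedure $\cM$ is
\begin{enumerate}
\item \emph{self-consistent} at level $\alpha$ if, almost surely, $P_g\le\alpha w_g|\cR|_v/G$ for all $g\in\cR$;
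\item \emph{non-increasing} if $|\cR|_v$ is a non-increasing function of $(P_1,\dots,P_G)$;
\item \emph{stable} if, for each $g$, there is a set $\cR^{-g}$ determined by $(P_h)_{h\ne g}$ such that $\cR=\cR^{-g}$ whenever $g\in\cR$;
\item \emph{stable and concordant} if, moreover, each $|\cR^{-g}|_v$ is non-increasing in $(P_h)_{h\ne g}$.
\end{enumerate}
\end{definition}

Write $\bm p^{-g}$ for the $p$-values outside group $g$, and $\bm p_g^{-i}$ for those in group $g$ other than $p_i$. The dependency structures keep their labels from \cite{B23}.
\begin{itemize}
\item[D2] The $p$-values inside any one group are independent.
\item[D3] The vector $\bm p$ is PRDS on the true nulls.
\item[D4] For every $g$, true null $i\in A_g$, non-decreasing set $D$ and vector $\bm y$, the function $x\mapsto\PP{\bm p\in D\mid p_i=x,\ \bm p_g^{-i}=\bm y}$ is non-decreasing.
\item[D5] For every $g$ and true null $i\in A_g$, the vector $(p_i,\bm p^{-g})$ is PRDS on $\{i\}$.
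\end{itemize}

\subsection{Results for $p$-values connected to multiple testing procedures}

\begin{thm}[Bogomolov {\cite[Theorem 3.1]{B23}}]\label{main}
Suppose that $\cM$ is self-consistent at level $\alpha$, and that each $P_g$ is connected to a monotone procedure $\cM_g$. Then
\begin{equation}\label{bound}
\mathrm{FDR}_v^{PC}\le\frac{\alpha}{G}\sum_{g\in\cG_0}v_gw_g\le\alpha
\end{equation}
under any one of the following sets of assumptions.
\begin{enumerate}
\item (a) D3 holds; (b) $\cM$ is non-increasing; (c) each $\cM_g$ is $\hat\pi_0$-self-consistent with $\hat\pi_0\equiv1$.
\item (a) D2 and D4 hold; (b) $\cM$ is stable and concordant; (c) each $\cM_g$ is $\hat\pi_0$-self-consistent for an estimator satisfying Condition \ref{cond}.
\item (a) D5 holds; (b) $\cM$ is stable and concordant; (c) each $\cM_g$ is Bonferroni's procedure.
\end{enumerate}
\end{thm}

The way in which assumption (b) is matched to the three items turns out to be inessential.

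\begin{corollary}\label{cor}
In every item of Theorem \ref{main}, assumption (b) may be weakened to: $\cM$ is either non-increasing, or stable and concordant.
\end{corollary}

\begin{remark}\label{cap}
Combined $p$-values are often reported as $\min\{P_g,1\}$. Theorem \ref{main} remains true when $\cM$ receives these capped values, even if large weights push its thresholds above one; see Appendix \ref{app-cap}.
\end{remark}

\section{The meta-analysis setting}\label{sec-meta}

\subsection{Preliminaries}

Let $p_{ij}$ be the $p$-value of feature $i\le m$ in study $j\le n$. The studies, which are the columns of this matrix, are assumed independent throughout the section. The rows are the groups, so $G=m$. Let $k(i)$ be the number of false nulls in row $i$, and let $P_i^{u/n}$ be the $p$-value (\ref{pc}) for that row. We speak of \emph{positive dependence within studies} if each column is PRDS on its true nulls.

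\subsection{Multiple testing and the extent of replicability}

\begin{thm}[cf.\ {\cite[Theorem 4.1]{B23}}]\label{meta}
Assume positive dependence within studies, and fix $u$. Let $\cM$ be non-increasing and self-consistent at level $\alpha$, with input $(P_i^{u/n})_{i\le m}$. Then (\ref{bound}) holds in both of the following cases.
\begin{enumerate}
\item The partial conjunction $p$-values are connected to monotone procedures satisfying 1(c) or 2(c) of Theorem \ref{main}.
\item They are based on Fisher's or Stouffer's combination, and the elementary $p$-values of true nulls are uniform.
\end{enumerate}
\end{thm}

The replicability procedure of Benjamini et al.\ \cite{BHY09}, as extended in \cite{B23}, avoids fixing $u$. A selection rule maps the matrix to a set $\cS$ of features. Given a non-decreasing function $\beta$, one reports for each $i\in\cS$ the lower bound
\[
\hat k(i)=\max\big\{u:\ P_i^{l/n}\le\alpha w_i\beta(|\cS|_v)/m\ \text{ for all } 1\le l\le u\big\},
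\]
where $u$ ranges over $0,\dots,n$. Items 2--4 of Definition \ref{def-proc} apply to selection rules, with the rows of the matrix in place of the $P_g$.

\begin{thm}[cf.\ {\cite[Theorem 4.2]{B23}}]\label{rep}
We have
\[
\EE{\frac{\sum_{i\in\cS}v_i\ind(\hat k(i)>k(i))}{|\cS|_v}}\le\alpha
\]
under any one of the following sets of assumptions.
\begin{enumerate}
\item $\beta(r)=r$; there is positive dependence within studies; $\cS$ is non-increasing, or stable and concordant; and the partial conjunction $p$-values are as in Theorem \ref{meta}.
\item $\beta(r)=r$; all the $p_{ij}$ are independent; $\cS$ is stable; and the $P_i^{u/n}$ are any valid partial conjunction $p$-values computed from row $i$.
\item $\beta(r)=\int_{(0,r]}x\,d\nu(x)$ for a probability measure $\nu$ on $(0,\infty)$, and the $P_i^{u/n}$ are any valid partial conjunction $p$-values.
\end{enumerate}
\end{thm}

These statements are slightly more general than those in \cite{B23}, where adaptive combinations under positive dependence require stability and concordance.

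\section{Technical remarks and the key lemma}\label{sec-lemma}

Positive dependence enters the proof of Theorem \ref{main} only through the following conditional form of the superuniformity inequality. The inequality itself is known \cite{BR08,BR17,RBWJ19}. The simplification lies in its proof, given in Appendix \ref{app-lemma}.

\begin{lem}\label{key}
Let $X\in[0,1]$ be a valid $p$-value, $Z$ a random vector independent of $X$, and $T\in[0,\infty)$ a random variable. Suppose that $\PP{T\le r\mid X=x,Z=z}$ is non-decreasing in $x$ for all $r$ and $z$. Then, for every non-negative function $W$ of $Z$,
\[
\EE{W\,\frac{\ind(X\le T)}{T}}\le\EE{W}.
\]
\end{lem}

The hypothesis has the same form as D3, D4 and D5, because $\{T\le r\}$ is a non-decreasing set whenever $T$ is a non-increasing function of the $p$-values. The dependency assumptions can therefore be used as they stand, and the cases differ only in the choice of $(X,Z)$. Under D3 and D5, $X$ is a null $p$-value and $Z$ is constant. Under D4, $Z$ is the rest of the group. For Fisher's and Stouffer's methods, $X$ is the combined $p$-value and $Z$ is the information that combining discards. This last choice replaces the theorem of Efron \cite{E65} on P\'olya frequency functions, on which \cite{BHe08} and \cite{B23} rely.

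\section{Discussion}\label{sec-disc}

Blanchard and Roquain \cite{BR08} single out a threshold that is a deterministic non-increasing function of the $p$-value as an easy special case of a positively dependent one. The proof of Lemma \ref{key} shows that, under Definition \ref{def-prds}, the general case is a mixture of these special cases. Only the scalar threshold has to be represented in this way, which is why a quantile function suffices and no coupling of the whole vector $\bm p$ is required.

The reduction uses conditioning on $X_i=x$, as in \cite{BY01} and in the statements of \cite{B23}. Some authors work with the weaker assumption obtained by conditioning on $X_i\le x$ (see \cite{FDR09}, \cite{W22}). The telescoping argument covers that assumption, and we do not claim that ours does.

The treatment of Fisher's and Stouffer's methods suggests how to approach other combinations in meta-analysis. It is enough to find coordinates $(X,Z)$ for the null $p$-values in which $X$ is the combined $p$-value, $Z$ is independent of $X$, and each null $p$-value is non-decreasing in $X$.

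\appendix

\section{Proof of the main theorem}\label{app-main}

\subsection{Proof of Theorem \ref{main}}\label{app-thm}

Fix $g\in\cG_0$, and put $c=\alpha w_g/G$ and $d=n_g-u_g+1$. Choose a set $A\subseteq A_g$ of $d$ true nulls, with ordered $p$-values $p_{(1)}\le\dots\le p_{(d)}$. For $i\in A$, define the following quantities according to the item of the theorem.
\[
\begin{array}{c|ccccc}
\text{item} & T & \kappa & \hat\pi & W_i & Z_i\\ \hline
1 & c|\cR|_v & d & 1 & 1 & \text{constant}\\
2 & c|\cR^{-g}|_v & d & \hat\pi_0(\bm p_A) & 1/\hat\pi_0(\bm p_A^{i\to0}) & \bm p_g^{-i}\\
3 & c|\cR^{-g}|_v & 1 & 1 & 1 & \text{constant}
\end{array}
\]
In each row, $\hat\pi$ is non-decreasing in $\bm p$, $Z_i$ is independent of $p_i$, and $W_i$ is a function of $Z_i$ with $W_i\ge1/\hat\pi$ and $\EE{W_i}\le1$. In item 2 this follows from D2 and Condition \ref{cond}, since $\pi_0=1$ for $A$. Every $P_h$ is non-decreasing in the $p$-values of its group, so by (b), $T$ is a non-increasing function of $\bm p$, and in item 3 of $\bm p^{-g}$ alone. By self-consistency,
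\begin{equation}\label{sandwich}
P_g\le T\le c|\cR|_v\quad\text{almost surely on }\{g\in\cR\}.
\end{equation}
Thus $\ind(g\in\cR)/|\cR|_v\le c\,\ind(P_g\le T)/T$, and by (\ref{fdr}) it suffices to show that
\begin{equation}\label{group}
\EE{\frac{\ind(P_g\le T)}{T}}\le1.
\end{equation}

Let $K$ be the largest $k\in\{1,\dots,\kappa\}$ such that $d\hat\pi p_{(k)}\le kT$, with $K=1$ if there is none, and put
\[
t=\frac{KT}{d\hat\pi}.
\]
Raising $\bm p$ can only raise $d\hat\pi p_{(k)}$ and lower $kT$. Hence $K$ and $t$ are non-increasing functions of $\bm p$, and in item 3, $t=T/d$ depends on $\bm p^{-g}$ alone.

We have $P_g\ge P[A]\ge\min_{k\le\kappa}d\hat\pi p_{(k)}/k$, by (\ref{simes}) in items 1 and 2 and by Bonferroni's formula in item 3. In particular $P_g>0$ almost surely. If $P_g\le T$, then $p_{(K)}\le t$, so at least $K$ of the $p$-values in $A$ are at most $t$. Therefore
\begin{equation}\label{count}
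\frac{\ind(P_g\le T)}{T}\ \le\ \sum_{i\in A}\frac{\ind(p_i\le t)}{KT}
\ =\ \sum_{i\in A}\frac{\ind(p_i\le t)}{d\hat\pi t}
\ \le\ \frac1d\sum_{i\in A}W_i\,\frac{\ind(p_i\le t)}{t}.
\end{equation}
The sets $\{t\le r\}$ are non-decreasing, so (a) says that Lemma \ref{key} applies to $X=p_i$, $Z=Z_i$ and the threshold $t$. Each of the $d$ summands on the right thus has expectation at most $\EE{W_i}\le1$, which gives (\ref{group}).\qed

\subsection{Proof of Lemma \ref{key}}\label{app-lemma}

Let
\[
Q(x,z,u)=\inf\{r\in\mathbb Q,\ r\ge0:\ \PP{T\le r\mid X=x,Z=z}\ge u\}
\]
be the conditional quantile function of $T$. By hypothesis it is non-increasing in $x$. If $U$ is uniform on $(0,1)$ and independent of $(X,Z)$, then $(X,Z,Q(X,Z,U))$ has the law of $(X,Z,T)$, so we may assume that $T=Q(X,Z,U)$.

For a non-increasing function $f\ge0$, let $f^*=\sup_s\min\{s,f(s)\}$, the supremum being over the rational $s\ge0$ in its domain. Then
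\begin{equation}\label{cross}
x\le f(x)\quad\Longrightarrow\quad x\le f^*\le f(x).
\end{equation}
Indeed, for $s\le x$ the minimum equals $s$, because $s\le x\le f(x)\le f(s)$; and for $s>x$ it is at most $f(s)\le f(x)$.

Put $\tau=Q(\cdot,Z,U)^*$. By (\ref{cross}), $X\le T$ implies $X\le\tau\le T$. Both $\tau$ and $W$ are functions of $(Z,U)$, which is independent of the valid $p$-value $X$. Hence
\[
\EE{W\,\frac{\ind(X\le T)}{T}}\le\EE{W\,\frac{\ind(X\le\tau)}{\tau}}
=\EE{W\,\frac{\PP{X\le\tau\mid Z,U}}{\tau}}\le\EE{W}.
\]
This proves the lemma, and with it Theorem \ref{main}.\qed

\section{Proofs of the remaining results}\label{app-rest}

The proof of (\ref{group}) used nothing about $T$ except that it is a non-negative, non-increasing function of $\bm p$, and in item 3 of $\bm p^{-g}$ alone. We use (\ref{group}) in this generality below.

\subsection{Proof of Corollary \ref{cor}}

We need such a $T$ satisfying (\ref{sandwich}). If $\cM$ is stable and concordant, $T=c|\cR^{-g}|_v$ serves in all three items. If $\cM$ is non-increasing, let $f(x)$ be the value of $c|\cR|_v$ when the input $P_g$ is replaced by $x$, and take $T=f^*$. This is a non-increasing function of $\bm p^{-g}$. On $\{g\in\cR\}$, self-consistency gives $P_g\le f(P_g)$ almost surely, and (\ref{cross}) yields (\ref{sandwich}).\qed

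\subsection{Proof of Remark \ref{cap}}\label{app-cap}

Define $T$ and $t$ as in Appendix \ref{app-thm}, with $\cM$ receiving the capped values. We must prove (\ref{group}) with $\min\{P_g,1\}$ in place of $P_g$. On the non-decreasing set $B=\{T<1\}$ the cap does not affect the indicator, so (\ref{count}) holds. Off $B$, the ratio in (\ref{group}) is at most one. It is therefore enough to show that
\[
\EE{W_i\,\ind_B\,\frac{\ind(p_i\le t)}{t}}\le\EE{W_i\ind_B}\le\PP{B}.
\]
For the first inequality, apply Lemma \ref{key} to the non-increasing threshold that equals $\min\{t,1\}$ on $B$ and $1$ off $B$, and subtract $\EE{W_i\ind_{B^c}}$ from both sides. The second is trivial in items 1 and 3. In item 2, $W_i$ is non-increasing in $\bm p_A$, while $\PP{B\mid\bm p_{A_g}}$ is non-decreasing in $\bm p_A$ by D4. Harris' inequality \cite{H60} states that $\EE{\phi\psi}\le\EE{\phi}\EE{\psi}$ for non-negative functions of independent real variables, if $\phi$ is non-increasing and $\psi$ is non-decreasing. Applying it conditionally on $\bm p_{A_g\setminus A}$ gives $\EE{W_i\ind_B}\le\EE{W_i}\PP{B}\le\PP{B}$.\qed

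\subsection{Proof of Theorem \ref{meta}}\label{app-meta}

Independence of the studies gives D2. Given that row $i$ equals $\bm y$, the columns are independent, and column $j$ has its conditional law given $p_{ij}=y_j$. Let $(i,j)$ be a true null and $D$ a non-decreasing set. Fixing the other columns leaves a non-decreasing section of $D$, whose conditional probability is non-decreasing in $y_j$. Integrating over the other columns gives D4. Integrating further over the other entries of row $i$, which are independent of $p_{ij}$, gives D3.

As in Appendix \ref{app-thm}, it suffices to prove (\ref{group}) for $P_g=P_i^{u/n}$ with $k(i)<u$, and for every non-increasing $T\ge0$. In case 1 this has been done.

In case 2, choose a set $A$ of $d=n-u+1$ true nulls in row $i$, and let $X=P[A]$. Then $X$ is uniform and $X\le P_i^{u/n}$. Define $\rho=(\rho_j)_{j\in A}$ as follows.
\begin{itemize}
\item For Stouffer's method, the $\xi_j=\Phi^{-1}(p_{ij})$ are independent standard normal variables. The vector of residuals $\rho_j=\xi_j-\bar\xi$ is independent of the mean $\bar\xi$, and $p_{ij}=\Phi\big(\rho_j+d^{-1/2}\Phi^{-1}(X)\big)$.
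\item For Fisher's method, the $\xi_j=-\log p_{ij}$ are independent standard exponential variables. The vector of proportions $\rho_j=\xi_j/\sum_{l\in A}\xi_l$ is independent of the sum, and $p_{ij}=\exp\big(-\rho_jF_{2d}^{-1}(1-X)/2\big)$.
\end{itemize}
Let $Z$ consist of $\rho$ and the entries of row $i$ outside $A$. Then $Z$ is independent of $X$, and $(X,Z)$ and row $i$ determine each other. Raising $X$ with $Z$ fixed raises the entries in $A$ and leaves the others unchanged. By D4, applied to one entry at a time, $\PP{T\le r\mid X=x,Z=z}$ is non-decreasing in $x$. Lemma \ref{key} with $W=1$ now gives (\ref{group}).\qed

\subsection{Proof of Theorem \ref{rep}}

A false claim about feature $i$ is possible only if $k(i)<n$. For such $i$, put $c=\alpha w_i/m$ and $P=P_i^{(k(i)+1)/n}$, which is the $p$-value of a true partial conjunction null. Since $\hat k(i)>k(i)$ implies $P\le c\beta(|\cS|_v)$, it suffices to show that
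\[
\EE{\frac{\ind\big(i\in\cS,\ P\le c\beta(|\cS|_v)\big)}{|\cS|_v}}\le c,
\]
and then to sum over $i$ with weights $v_i$.

In item 1, use (\ref{group}), as established in Appendix \ref{app-meta}, with $T=c|\cS|_v$ or $T=c|\cS^{-i}|_v$. In item 2, the threshold $T=c|\cS^{-i}|_v$ is independent of $P$, so (\ref{group}) follows by conditioning on $T$. Item 3 is the inequality of \cite[Lemma 3.2(iii)]{BR08}, and we recall the standard argument. Since $1/r=\int_r^\infty s^{-2}ds$ and $\beta$ is non-decreasing, the ratio is at most $\int_0^\infty\ind(P\le c\beta(s))s^{-2}ds$. Its expectation is thus at most $c\int_0^\infty\beta(s)s^{-2}ds$, which equals $c$ by Fubini's theorem.\qed

\begin{thebibliography}{99}

\bibitem{BR17} R.~F. Barber and A.~Ramdas. The p-filter: multilayer false discovery rate control for grouped hypotheses. \emph{J. R. Stat. Soc. Ser. B} 79 (2017), 1247--1268. arXiv:1512.03397.

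\bibitem{BP75} R.~E. Barlow and F.~Proschan. \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston, 1975.

\bibitem{BHe08} Y.~Benjamini and R.~Heller. Screening for partial conjunction hypotheses. \emph{Biometrics} 64 (2008), 1215--1222.

\bibitem{BHY09} Y.~Benjamini, R.~Heller and D.~Yekutieli. Selective inference in complex research. \emph{Phil. Trans. R. Soc. A} 367 (2009), 4255--4271.

\bibitem{BH95} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. Ser. B} 57 (1995), 289--300.

\bibitem{BH97} Y.~Benjamini and Y.~Hochberg. Multiple hypotheses testing with weights. \emph{Scand. J. Statist.} 24 (1997), 407--418.

\bibitem{BKY06} Y.~Benjamini, A.~M. Krieger and D.~Yekutieli. Adaptive linear step-up procedures that control the false discovery rate. \emph{Biometrika} 93 (2006), 491--507.

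\bibitem{BY01} Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29 (2001), 1165--1188.

\bibitem{BR08} G.~Blanchard and E.~Roquain. Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.} 2 (2008), 963--992.

\bibitem{BR09} G.~Blanchard and E.~Roquain. Adaptive false discovery rate control under independence and dependence. \emph{J. Mach. Learn. Res.} 10 (2009), 2837--2871.

\bibitem{B23} M.~Bogomolov. Testing partial conjunction hypotheses under dependency, with applications to meta-analysis. \emph{Electron. J. Stat.} 17 (2023), 102--155. Statements and proofs are cited from the preprint arXiv:2105.09032.

\bibitem{E65} B.~Efron. Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} 36 (1965), 272--279.

\bibitem{FDR09} H.~Finner, T.~Dickhaus and M.~Roters. On the false discovery rate and an asymptotically optimal rejection curve. \emph{Ann. Statist.} 37 (2009), 596--618.

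\bibitem{H60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{RBWJ19} A.~Ramdas, R.~F. Barber, M.~J. Wainwright and M.~I. Jordan. A unified treatment of multiple testing with prior knowledge using the p-filter. \emph{Ann. Statist.} 47 (2019), 2790--2821.

\bibitem{S86} R.~J. Simes. An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} 73 (1986), 751--754.

\bibitem{STS04} J.~D. Storey, J.~E. Taylor and D.~Siegmund. Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. Ser. B} 66 (2004), 187--205.

\bibitem{W22} R.~Wang. Elementary proofs of several results on false discovery rate. arXiv:2201.09350, 2022.

\end{thebibliography}
\end{document}
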